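# Rounding of the k-core transition in one-dimensional long-range percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $k$-core of long-range percolation on $\mathbb Z$, in which $x$ and $y$ are adjacent with probability $1-e^{-\beta J(x-y)}$ and $J(x)\asymp|x|^{-s}$. In mean-field models the $k$-core appears with a jump when $k\ge3$. We prove that there is no jump when $3/2<s<2$, for any $k$ and however spread out $J$ is. The density of the core and the density of its infinite components are Hölder continuous in $\beta$, and the influence of the boundary at distance $n$ is $O(n^{3/2-s})$. In the supercritical phase, the second-largest component of the core in an interval of length $n$ has size $\Theta((\log n)^{1/(2-s)})$.

The condition $s>3/2$ is the one predicted by the Imry–Ma argument. The known proof of that prediction needs a free energy. We use a different method, planting at a random cut, which needs only monotonicity. It also rules out macroscopic avalanches in bootstrap percolation and in the hysteresis loop of the random field Ising chain, in the same range of exponents.

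## 1. Introduction

Take an Erdős–Rényi graph on $n$ vertices with mean degree $\beta$, and delete vertices of degree less than $k$ until none are left. The remaining graph is the *$k$-core*. Pittel, Spencer and Wormald [20] proved that for $k\ge3$ there are $\beta_k,\rho_k>0$ such that, with high probability,

$$
\text{the core is empty if }\beta<\beta_k,\qquad\text{and has at least }\rho_kn\text{ vertices if }\beta>\beta_k. \tag{1.1}
$$

A similar jump occurs on regular trees [7]. Whether it survives when the graph is embedded in space has been debated for twenty years, mainly through expansions and simulations [12, 19, 21, 22, 25].

For equilibrium systems there is a general criterion. Imry and Ma [14] predicted, and Aizenman and Wehr [3] proved, that disorder removes first-order transitions when the boundary of a box has less influence than the random fluctuations inside it. On a chain with interactions $|x|^{-s}$, the boundary is of smaller order precisely when $s>3/2$. The proof compares derivatives of a convex free energy. The $k$-core is the end state of an irreversible cascade, and no such free energy is available for it. Our aim is to

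> *decide whether disorder also removes the jump of an irreversible cascade on a long-range chain, in the range predicted by the Imry–Ma argument.* **(Goal)**

We show that it does, with polynomial rates.

*Results for a special case.* Join $x,y\in\mathbb Z$ independently with probability $1-\exp(-\beta|x-y|^{-s})$. Let $\rho(\beta)$ be the probability that $0$ is in the $k$-core, and let $\theta(\beta)$ be the probability that it is in an infinite component of the $k$-core.

**Theorem 1.1 (Special case of the main results).** *Let $k\ge1$ and $3/2<s<2$. The functions $\rho$ and $\theta$ are locally Hölder continuous on $(0,\infty)$. There is $\beta_c\in(0,\infty)$ such that $\theta(\beta)>0$ if and only if $\beta>\beta_c$. For $\beta>\beta_c$, the core of the graph induced on $[-n,n]$ has with high probability a component with $(\theta(\beta)+o(1))2n$ vertices, and its second-largest component has $\Theta((\log n)^{1/(2-s)})$ vertices.*

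Our general results also cover the kernels $J(x)=R^{-1}(1+|x|/R)^{-s}$. As $R\to\infty$, these graphs converge locally to the Poisson Galton–Watson tree that underlies (1.1). Nevertheless, the transition is continuous for every finite $R$.

*New methodology.* The difficulty is that a vertex may be in the core only because of support from infinitely far away. Cutting the graph removes this support and may start a cascade that destroys everything.

We do not analyse the cascade, but prevent it from starting. We first sample which vertices of an interval have an edge leaving it, and then place each of them in a clique on $k+1$ vertices. These vertices are certain to survive, so the interval no longer needs the outside. We show that if the endpoints of the interval are random, then the modified graph is close in total variation to an unmodified one. We call this *planting at a random cut*.

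**Definition 1.2 (Long-range percolation and its core).** Let $J:\mathbb Z\to[0,\infty)$ be symmetric and summable with $J(0)=0$, and let $\beta>0$. The graph $G$ on $\mathbb Z$ contains each pair $\{x,y\}$ independently with probability $1-e^{-\beta J(x-y)}$. We write $\Lambda_n=[-n,n]\cap\mathbb Z$, and $G_n=G[\Lambda_n]$ for the induced graph.

Fix $k\ge1$. A vertex set $S$ is *stable* in a graph if every vertex of $S$ has at least $k$ neighbours in $S$. The *core* of the graph is the union of all its stable sets, which is itself stable. Let $\mathcal C$ be the core of $G$. Let $\mathcal K(x)$ be the component of $x$ in $G[\mathcal C]$, with $\mathcal K(x)=\emptyset$ if $x\notin\mathcal C$. Set

$$
\rho(\beta)=\mathbb P(0\in\mathcal C),\qquad\theta(\beta)=\mathbb P(|\mathcal K(0)|=\infty),\qquad\beta_c=\inf\{\beta:\theta(\beta)>0\}.
$$

**Assumption 1.3.** We fix $s\in(3/2,2)$ and $A\ge1$, and use one or both of the following conditions.

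- **(U)** $J(x)\le A|x|^{-s}$ for all $x\neq0$, and $J(x)>0$ for $1\le|x|\le k$.
- **(L)** $J(x)\ge A^{-1}|x|^{-s}$ for all $x\neq0$.

Condition (U) allows kernels that decay faster than $|x|^{-s}$. Throughout, we write

$$
\sigma=s-1,\qquad\nu=s-\tfrac32,\qquad\kappa=2-s,\qquad\xi=\nu\kappa/3. \tag{1.2}
$$

### 1.1. Exposed vertices and the exponent 3/2

We give the heuristic behind the condition on $s$. Call a vertex of an interval *exposed* if it has an edge leaving the interval. A vertex at distance $r$ from the nearest endpoint is exposed with probability of order $r^{-\sigma}$. An interval of length $n$ therefore has about $n^{1-\sigma}$ exposed vertices.

The number of small cliques that occur naturally in the interval fluctuates by about $\sqrt n$. One extra clique per exposed vertex is hidden by these fluctuations when $n^{1-\sigma}\ll\sqrt n$, that is, when $s>3/2$. The ratio of the two quantities is $n^{-\nu}$, and this is the rate in Theorem 2.1 below.

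## 2. Main results

For a finite interval $I$, let $\mathcal C^{\rm f}_I$ be the core of $G[I]$. Let $\mathcal C^{\rm w}_I$ be the largest set $S\subseteq I$ in which every vertex has at least $k$ neighbours in $S\cup(\mathbb Z\setminus I)$. We call these the *free* and *wired* cores. They satisfy

$$
\mathcal C_I^{\rm f}\subseteq\mathcal C\cap I\subseteq\mathcal C_I^{\rm w},\qquad\text{and}\qquad\mathcal C^{\rm w}_{I'}\cap I\subseteq\mathcal C_I^{\rm w}\quad\text{for }I\subseteq I'. \tag{2.1}
$$

We fix $0<\beta_0<\beta_1<\infty$. Unless stated otherwise, constants depend only on $k,J,s,A,\beta_0,\beta_1$.

**Theorem 2.1 (Density of the core).** *Assume (U). There is $C$ such that for all $\beta,\beta'\in[\beta_0,\beta_1]$ and $n\ge1$:*

1. $\mathbb P(0\in\mathcal C^{\rm w}_{\Lambda_n})-\mathbb P(0\in\mathcal C^{\rm f}_{\Lambda_n})\le Cn^{3/2-s}$.
2. $|\rho(\beta)-\rho(\beta')|\le C|\beta-\beta'|^{(2s-3)/(2s-2)}$.

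*In particular, almost surely every vertex of $\mathcal C$ belongs to a finite stable set.*

The next theorem concerns the order parameter usually measured in simulations.

**Theorem 2.2 (The giant core).** *Assume (U) and (L). Then $0<\beta_c<\infty$ and $\theta(\beta_c)=0$. There is $C$ such that for all $\beta,\beta'\in[\beta_0,\beta_1]$ and $m\ge1$:*

1. $|\theta(\beta)-\theta(\beta')|\le C|\beta-\beta'|^{2\xi/(1+2\xi)}$.
2. $\mathbb P(m\le|\mathcal K(0)|<\infty)\le Cm^{-\xi/\sigma}$.

Let $\mathcal K_n^{(i)}$ be the $i$th largest component of the core of $G_n$. In the next statement we use the usual coupling in which $G$ increases with $\beta$.

**Corollary 2.3 (Laws of large numbers).** *Assume (U) and (L). As $n\to\infty$,*

$$
\sup_{\beta\in[\beta_0,\beta_1]}\Bigg(\bigg|\frac{|\mathcal C^{\rm f}_{\Lambda_n}|}{|\Lambda_n|}-\rho(\beta)\bigg|+\bigg|\frac{|\mathcal K_n^{(1)}|}{|\Lambda_n|}-\theta(\beta)\bigg|\Bigg)\xrightarrow{\ \mathbb P\ }0 .
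$$

Thus, as $\beta$ runs through $[\beta_0,\beta_1]$, no single edge changes the size of the core, or of its largest component, by a positive fraction of $n$.

**Theorem 2.4 (Second-largest component).** *Assume (U) and (L), and let $\beta>\beta_c$. There is $C=C(\beta)$ such that with high probability*

$$
C^{-1}(\log n)^{1/(2-s)}\le|\mathcal K_n^{(2)}|\le C(\log n)^{1/(2-s)}.
$$

The planting method applies to two other standard cascades.

In *bootstrap percolation* on $G$ with threshold $t\ge1$, each vertex is initially infected independently with probability $p$. A vertex becomes infected once it has $t$ infected neighbours. Let $\psi(p)$ be the probability that $0$ is eventually infected.

In the *driven random field Ising model* at zero temperature [23], the fields $(h_x)_{x\in\mathbb Z}$ are independent $N(0,\Gamma^2)$ variables. All spins start at $-1$. In each round, every spin $x$ with

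$$
\sum_yJ(x-y)\,\mathrm{spin}(y)+h_x+H>0
$$

becomes $+1$. Let $\mathsf m(H)$ be the probability that the spin at $0$ eventually flips. This describes the ascending branch of the hysteresis loop.

**Theorem 2.5 (Other cascades).** *Assume $J(x)\le A|x|^{-s}$ for $x\ne0$, and put $\eta=(2s-3)/(2s-2)$.*

1. *For all $\beta>0$ and $t\ge1$, the function $\psi$ is $\eta$-Hölder on compact subsets of $(0,1)$.*
2. *For every $\Gamma>0$, the function $\mathsf m$ is $\eta$-Hölder on $\mathbb R$.*

We do not claim that the exponents in these theorems are optimal. Our proof does not cover $s\le3/2$ or dimensions $d\ge2$, and we do not decide the order of the transition there.

### 2.1. Discussion and related literature

*Cores in space.* Schwarz, Liu and Chayes [22] proposed the $k$-core as a model of jamming. Harris and Schwarz [12] argued that the mean-field transition persists in high dimension, while Rizzo [21] argued that it does not survive in finite dimension. Simulations with long-range links appear in [19] for the core and in [11] for bootstrap percolation. Shi, Li and Deng [25] report a first-order regime for spread-out planar lattices. Specially designed planar rules do have a jump [26]. We know of no earlier theorem on the order of the $k$-core transition in long-range percolation for $k\ge3$.

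Sharabi, Bashan, Buldyrev and Amit [24] simulate a related cascade on two interdependent long-range chains. They find a jump for $s\le1.35$ and none for $s\ge1.4$. Survival in their model requires a connection to the giant component in both layers. No bounded modification guarantees this, so our method does not apply to their model.

*Rounding by disorder.* For the equilibrium random field Ising chain, $3/2$ is the true dividing line: see [3] for uniqueness, and [6, 9] for long-range order when $s<3/2$. Quantitative forms of the Aizenman–Wehr theorem in the plane include [2, 8]. For the driven nearest-neighbour model, Ding, Yang and Zhuang [10] leave open whether there is a macroscopic avalanche. Theorem 2.5 answers the analogous question for chains with $s>3/2$.

*Long-range percolation.* For $k=1$ the giant core is the ordinary infinite cluster. In that case Berger [4] proved that there is no percolation at criticality for all $s\in(1,2)$, and Hutchcroft [13] proved power-law bounds. The second-largest component was studied by Jorritsma, Komjáthy and Mitsche [16, 17]. These arguments use the fact that a connection has a finite witness. For the core with $k\ge3$, the existence of finite witnesses is the content of Theorem 2.1.

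*Techniques.* Absorbing a boundary effect by a change of measure appears in Chatterjee's work [8]. Our second-moment computation is the standard one for testing against a mixture [15], and the square-summability behind it goes back to Kakutani [18]. Section 5 follows Berger's scheme of merging dense clusters across scales [4], with a different merging step. The count of merges in Section 6 is in the spirit of [1]. Section 7 uses a block renormalization similar to those in [5, 17] and the backbone argument of [16]. The device of sampling in advance a set of vertices that are certain to be attached is also used in [16].

### 2.2. Organization of the paper

Section 3 outlines the proofs. Section 4 develops planting at a random cut. Sections 5 and 6 bound $\theta$ from below and from above by the same finite-volume quantity. Section 7 treats the second-largest component. Section 8 derives the main results.

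*Notation.* Intervals are intervals of integers. The constants $C,c>0$ may change from line to line. A pair has *rate* $\lambda$ if it is an edge with probability $1-e^{-\lambda}$. The union of two independent random graphs has the sum of their rates.

If $G'$ and $G''$ have independent edges with rates $(\lambda'_e)$ and $(\lambda''_e)$, then their laws satisfy

$$
d_{\rm TV}(G',G'')^2\le\sum_e\Big(\sqrt{\lambda_e'}-\sqrt{\lambda_e''}\Big)^2\le\sum_e\frac{(\lambda'_e-\lambda''_e)^2}{\max(\lambda'_e,\lambda''_e)}. \tag{2.2}
$$

Indeed, each edge is a function of a Poisson variable. The Hellinger affinity of the two Poisson families is $a=\exp(-\frac12\sum_e(\sqrt{\lambda'_e}-\sqrt{\lambda''_e})^2)$, and $d_{\rm TV}^2\le1-a^2$.

## 3. Methodology

**Step 1. Removing the boundary.** We choose a random interval $I\subseteq\Lambda_n$ and plant cliques at its exposed vertices. The wired core of $I$ then lies in the free core of the planted graph. Since the planting is almost undetectable, the wired and free cores contain $0$ with almost the same probability. Hence $\rho$ is uniformly close to a smooth function of $\beta$.

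**Step 2. Dense components merge.** For an interval $B$ and $w\ge0$, let $B^w$ be $B$ enlarged by $w$ sites on each side. Define

$$
M(B,w)=\max\big\{|K\cap B|:K\text{ is a component of the core of }G[B^w]\big\},\qquad\varphi_\beta(r,w)=\frac{\mathbb E\,M([0,r),w)}{r},
$$

where the maximum is $0$ if the core is empty. Two adjacent intervals have so many edges between them that we can set a few aside without noticeably changing the law. These edges merge the best components of the two intervals. This gives $\theta\ge\varphi_\beta(r,w)-Cr^{-\kappa/6}$ for all $r$ and $w$, without changing $\beta$.

**Step 3. Large components are locally unique.** In the planted graph, the large components of $\mathcal C$ are replaced by only $O(n^{1-\sigma})$ pieces. So few pieces can undergo only a few merges. We deduce that most short blocks are dominated by a single piece. This gives the reverse inequality between $\theta$ and $\varphi_\beta$, up to a polynomial error.

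**Step 4. A backbone.** Above $\beta_c$, every block of length $C(\log n)^{1/\kappa}$ contains a dense stable component, and these components join up. Any other component of the core is determined without revealing its edges to this backbone in other blocks. If it is large, one of these edges is present.

## 4. Planting at a random cut

Fix an integer $\ell\ge1$. For the core we take $\ell=k+1$. Partition $\mathbb Z$ into *cells* $Q_j=[j\ell,(j+1)\ell)$. For $n\ge6\ell$, put $N=\lfloor n/(2\ell)\rfloor$. Let $u,v$ be independent and uniform on $\{N,\dots,2N-1\}$, independent of everything else, and set

$$
I=\bigcup_{j=-u}^{v}Q_j .
$$

Then $\Lambda_{n/3}\subseteq I\subseteq\Lambda_n$. A cell in $I$ is *exposed* if one of its vertices has a $G$-neighbour outside $I$. Let $\mathcal E$ be the set of exposed cells.

**Proposition 4.1 (Planting).** *Assume (U), and let $\ell=k+1$ and $\beta\in[\beta_0,\beta_1]$. Jointly with $G$ and $I$, one can construct a random graph $G^+$ on $\Lambda_n$ such that:*

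1. *$G^+[I]$ is obtained from $G[I]$ by completing every exposed cell to a clique;*
2. *$d_{\rm TV}(G^+,G_n)\le Cn^{-\nu}$;*
3. *$\mathbb E|\mathcal E|\le Cn^{1-\sigma}$.*

Write $g(i)=(1+|i|)^{-\sigma}$. Call a family of numbers $(a_j(I))_{j\in\mathbb Z}$ *admissible* if $a_j(I)=0$ for $Q_j\not\subseteq I$, and

$$
0\le a_j(I)\le C\big(g(j+u)+g(j-v)\big). \tag{4.1}
$$

The upper bound on $J$ gives

$$
\sum_{x\in Q_j}\sum_{y\notin I}J(x-y)\le C\big(g(j+u)+g(j-v)\big)\qquad\text{for }Q_j\subseteq I. \tag{4.2}
$$

Hence the probabilities $\mathbb P(Q_j\in\mathcal E\mid I)$ form an admissible family.

**Lemma 4.2 (Two random cuts overlap little).** *Let $(a_j(I))$ be admissible and let $I'$ be an independent copy of $I$. For every fixed $\lambda>0$,*

$$
\mathbb E\exp\Big(\lambda\sum_ja_j(I)a_j(I')\Big)\le1+Cn^{-2\nu}.
$$

*Proof.* We first show that

$$
\sum_jg(j)g(j-i)\le C(1+|i|)^{-2\nu}. \tag{4.3}
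$$

If $|j|\le2|i|$, one of the two factors is at most $Cg(i)$, and the other sums over this range to at most $C(1+|i|)^{1-\sigma}$ because $\sigma<1$. The terms with $|j|>2|i|$ contribute at most $C(1+|i|)^{1-2\sigma}$ because $2\sigma>1$. Since $1-2\sigma=-2\nu$, this proves (4.3).

Let $O=\sum_ja_j(I)a_j(I')$, and let $u',v'$ be the indices defining $I'$. Expand the product using (4.1) and apply (4.3). As $u+v'$ and $u'+v$ are at least $2N$, we get

$$
O\le C\Big((1+|u-u'|)^{-2\nu}+(1+|v-v'|)^{-2\nu}+N^{-2\nu}\Big).
$$

In particular $O$ is bounded by a constant, so $e^{\lambda O}\le1+CO$. Each value of $u-u'$ has probability at most $1/N$, and $2\nu<1$. Therefore $\mathbb E(1+|u-u'|)^{-2\nu}\le CN^{-2\nu}$. The same holds for $v-v'$. ∎

**Lemma 4.3 (The planting is undetectable).** *Let $P$ be a product measure. For each cell $Q_j\subseteq\Lambda_n$, let $F_j$ be an event with $P(F_j)\ge q>0$, and suppose these events depend on disjoint sets of coordinates. Let $a_j(I)\in[0,1]$ be admissible.*

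*Sample from $P$, and sample $I$. Then, independently for each $j$ with probability $a_j(I)$, resample the coordinates of $F_j$ conditionally on $F_j$. The resulting law $P^+$ of the coordinates satisfies $d_{\rm TV}(P^+,P)\le Cn^{-\nu}$, where $C$ may depend on $q$.*

*Proof.* Given $I$, the modified sample has density

$$
L_I=\prod_j\Big(1-a_j(I)+a_j(I)\frac{\mathbf 1_{F_j}}{P(F_j)}\Big)
$$

with respect to $P$. By independence,

$$
E_P[L_IL_{I'}]=\prod_j\Big(1+a_j(I)a_j(I')\Big(\frac1{P(F_j)}-1\Big)\Big)\le\exp\Big(\frac1q\sum_ja_j(I)a_j(I')\Big).
$$

The density $L$ of $P^+$ is the average of $L_I$ over $I$. Lemma 4.2 gives $E_P[L^2]\le1+Cn^{-2\nu}$. Finally, $2d_{\rm TV}(P^+,P)=E_P|L-1|\le(E_P[L^2]-1)^{1/2}$. ∎

*Proof of Proposition 4.1.* Define $G^+[I]$ by property 1. For every other pair in $\Lambda_n$, sample a new independent edge with rate $\beta J$.

Condition on $I$. Whether $Q_j$ is exposed depends only on the pairs between $Q_j$ and $\mathbb Z\setminus I$. These events are independent of each other, of $G[I]$, and of the new edges. So $G^+$ has the law in Lemma 4.3, where $P$ is the law of $G_n$,

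$$
a_j(I)=\mathbb P(Q_j\in\mathcal E\mid I),\qquad F_j=\{Q_j\text{ is a clique}\}.
$$

By (U), $P(F_j)$ is bounded below uniformly in $\beta\ge\beta_0$. This proves property 2. Summing (4.1) over the cells of $I$ proves property 3. ∎

## 5. Lower bound: dense components merge

**Proposition 5.1.** *Assume (U) and (L). There is $C$, depending only on $s,A,\beta_0$, such that for all $\beta\ge\beta_0$, $r\ge1$ and $w\ge0$,*

$$
\varphi_\beta(r,w)-Cr^{-\kappa/6}\le\liminf_{L\to\infty}\varphi_\beta(L,w)\le\limsup_{L\to\infty}\varphi_\beta(L,w)\le\theta(\beta).
$$

Fix $\beta$ and $w$. Write $F(L)=\mathbb E\,M([0,L),w)$ and $\gamma=\kappa/6$. The function $F$ is non-decreasing. The next lemma shows that it is almost superadditive.

**Lemma 5.2.** *There is $C_0=C_0(s,A,\beta_0)$ such that, whenever $L=L_1+L_2$ with $L_1,L_2\ge1$,*

$$
F(L)\ge F(L_1)+F(L_2)-C_0L^{1-\gamma}.
$$

*Proof.* Let $B_1=[0,L_1)$ and $B_2=[L_1,L)$, and set

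$$
\varepsilon=\beta_0A^{-1}L^{-s-2\kappa/3}.
$$

By (L), every pair between $B_1$ and $B_2$ has rate at least $\beta_0A^{-1}L^{-s}\ge\varepsilon$. We can therefore write $G=G'\cup G''$ with $G'$ and $G''$ independent, where $G''$ has rate $\varepsilon$ on these pairs and rate $0$ elsewhere. By (2.2),

$$
d_{\rm TV}(G',G)^2\le L^2\varepsilon^2\cdot A\beta_0^{-1}L^s\le CL^{-2\gamma}.
$$

Let $M_i'$ be the value of $M(B_i,w)$ in $G'$, and let $K_i$ be a component attaining it. Then $\mathbb EM_i'\ge F(L_i)-CL^{1-\gamma}$.

Given $G'$, the graph $G''$ joins $K_1\cap B_1$ to $K_2\cap B_2$ with probability $1-\exp(-\varepsilon M_1'M_2')$. If it does, then $K_1\cup K_2$ is connected and stable in $G[[0,L)^w]$, so $M([0,L),w)\ge M_1'+M_2'$. In every case $M([0,L),w)\ge\max(M_1',M_2')$.

With $m=\min(M_1',M_2')$, the conditional expected loss compared with $M_1'+M_2'$ is at most

$$
me^{-\varepsilon m^2}\le\varepsilon^{-1/2}=CL^{s/2+\kappa/3}=CL^{1-\gamma}.
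$$

Taking expectations proves the lemma. ∎

*Proof of Proposition 5.1.* Put $C_1=C_0/((3/2)^\gamma-1)$. We show by induction on $t\ge1$ that

$$
F(tr)\ge tF(r)-C_1\big(tr^{1-\gamma}-(tr)^{1-\gamma}\big). \tag{5.1}
$$

The case $t=1$ is trivial. For $t\ge2$, let $t_1=\lfloor t/2\rfloor$ and $t_2=\lceil t/2\rceil$. Both are at most $2t/3$, so

$$
t_1^{1-\gamma}+t_2^{1-\gamma}\ge(3/2)^\gamma t^{1-\gamma}.
$$

Lemma 5.2 with $L_i=t_ir$ and the induction hypothesis now give (5.1). Divide by $tr$ and let $t\to\infty$. Since $F$ is non-decreasing, this proves the first inequality.

For the last inequality, note that a connected stable set lies within a single component of $\mathcal C$. So for every $m$,

$$
M([0,L),w)\le m+\big|\{x\in[0,L):|\mathcal K(x)|\ge m\}\big|. \tag{5.2}
$$

Take expectations, divide by $L$, and let first $L\to\infty$ and then $m\to\infty$. ∎

## 6. Upper bound: large components are locally unique

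**Proposition 6.1.** *Assume (U) and (L). Let $r_n=\lceil n^{2\nu}\rceil$ and $m_n=\lceil n^\sigma\rceil$. For all $\beta\in[\beta_0,\beta_1]$ and $n\ge1$,*

$$
\mathbb P(|\mathcal K(0)|\ge m_n)\le\varphi_\beta(r_n,2n)+Cn^{-\xi}.
$$

By enlarging $C$, we may assume that $n$ is large. Write $r=r_n$, $m=m_n$ and $\theta_m=\mathbb P(|\mathcal K(0)|\ge m)$. Set

$$
\tau=n^{-\xi},\qquad\lambda=\tau n^{\sigma},\qquad\varepsilon=\tau n^{-1/2}r^{-1-\sigma/2}. \tag{6.1}
$$

Let $t=\lfloor n/(3r)\rfloor$, and split $D=[0,tr)$ into blocks $B_1,\dots,B_t$ of length $r$. Since $2\nu<1$, we have $n/6\le|D|\le n/3$ for large $n$.

For a graph $\mathsf G$ on $\Lambda_n$, define

$$
X(\mathsf G)=\max_{S\text{ stable in }\mathsf G}\big(|S\cap D|-\lambda\,c(S)\big),
$$

where $c(S)$ is the number of components of $\mathsf G[S]$. The empty set is allowed, so $0\le X\le|D|$. The first lemma finds a dense stable set with few components.

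**Lemma 6.2.** $\mathbb EX(G_n)\ge|D|(\theta_m-C\tau)$.

*Proof.* Use the construction in Proposition 4.1. Let $W=\{x:|\mathcal K(x)|\ge m\}$. Let $S$ be the union of $W\cap I$ and all exposed cells.

The set $S$ is stable in $G^+$. Indeed, a vertex in an exposed cell has $k$ neighbours in that cell. Any other $x\in S$ has all its $G$-neighbours in $I$. At least $k$ of them are in $\mathcal C$, and these lie in $\mathcal K(x)\subseteq W$.

Next, consider a component $Z$ of $G^+[S]$ that contains no exposed cell. By the same reasoning, $Z$ contains all the $G$-neighbours in $\mathcal C$ of each of its vertices. So $Z$ contains a whole component of $G[\mathcal C]$ that lies in $W$, and $|Z|\ge m$. It follows that

$$
c(S)\le|\mathcal E|+|\Lambda_n|/m,\qquad\text{and hence}\qquad\mathbb E\,c(S)\le Cn^{1-\sigma}.
$$

Since $D\subseteq I$, we obtain

$$
\mathbb EX(G^+)\ge\theta_m|D|-C\lambda n^{1-\sigma}\ge|D|(\theta_m-C\tau).
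$$

Replacing $G^+$ by $G_n$ changes the expectation by at most $C|D|n^{-\nu}\le C|D|\tau$. ∎

*Proof of Proposition 6.1.* From (6.1),

$$
\varepsilon r^s\le Cn^{-1/2+\nu\sigma}\qquad\text{and}\qquad\varepsilon r^2\le Cn^{-1/2+\nu(2-\sigma)}.
$$

Both exponents are negative when $1/2<\sigma<1$. So for large $n$ we have $\varepsilon\le\beta_0A^{-1}r^{-s}$ and $\varepsilon r^2\le1$.

*Setting edges aside.* Write $G_n=G'\cup G''$ with $G'$ and $G''$ independent. Here $G''$ has rate $\varepsilon$ on every pair contained in one of the blocks $B_i$, and rate $0$ elsewhere. There are at most $nr$ such pairs. By (2.2) and (L),

$$
d_{\rm TV}(G',G_n)^2\le Cnr\cdot\varepsilon^2r^s=C\tau^2.
$$

Lemma 6.2 therefore gives

$$
\mathbb EX(G')\ge|D|(\theta_m-C\tau). \tag{6.2}
$$

*Counting merges.* Choose a maximizer $S$ for $X(G')$ by a deterministic rule. Start from $G'[S]$, and add the edges of $G''[S]$ one block at a time. The set $S$ remains stable throughout.

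Just before block $B_i$ is revealed, the components of the current graph partition $S\cap B_i$ into classes. Let $\Delta_i$ be $|S\cap B_i|$ minus the size of the largest class, with $\Delta_i=0$ if $S\cap B_i=\emptyset$. The largest class lies in a connected stable subset of $G_n$, and $\Lambda_n\subseteq B_i^{2n}$. Hence

$$
M(B_i,2n)\ge|S\cap B_i|-\Delta_i. \tag{6.3}
$$

Every vertex of $S\cap B_i$ has at least $\Delta_i$ vertices of $S\cap B_i$ outside its class. So at least $\Delta_i^2/2$ pairs in $B_i$ join different classes. Given all that has been revealed, block $B_i$ therefore reduces the number of components with probability at least

$$
1-e^{-\varepsilon\Delta_i^2/2}\ge\varepsilon\Delta_i^2/4,
$$

where we used $\varepsilon r^2\le1$. The number of components can decrease at most $c(S)$ times, where $c(S)$ is computed in $G'$. Thus

$$
\frac\varepsilon4\sum_{i=1}^t\mathbb E\Delta_i^2\le\mathbb E\,c(S).
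$$

Since $\Delta_i\le\lambda\varepsilon\Delta_i^2/4+1/(\lambda\varepsilon)$, it follows that

$$
\sum_{i=1}^t\mathbb E\Delta_i\le\lambda\,\mathbb E\,c(S)+\frac t{\lambda\varepsilon}. \tag{6.4}
$$

*Conclusion.* Sum (6.3) over $i$, take expectations, and use (6.4) and translation invariance. This yields

$$
|D|\,\varphi_\beta(r,2n)\ge\mathbb EX(G')-\frac{|D|}{r\lambda\varepsilon}.
$$

Finally,

$$
\frac1{r\lambda\varepsilon}=\tau^{-2}n^{-\nu}r^{\sigma/2}\le C\tau^{-2}n^{-\nu\kappa}=C\tau.
$$

Together with (6.2), this proves the proposition. ∎

Note that $r_n^{-\kappa/6}\le n^{-\xi}$. Propositions 5.1 and 6.1 thus combine to give

$$
\varphi_\beta(r_n,2n)-Cn^{-\xi}\le\theta(\beta)\le\mathbb P(|\mathcal K(0)|\ge m_n)\le\varphi_\beta(r_n,2n)+Cn^{-\xi}. \tag{6.5}
$$

**Corollary 6.3.** *Assume (U) and (L). For every $\beta>0$, $M([0,L),0)/L\to\theta(\beta)$ in probability as $L\to\infty$.*

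*Proof.* For fixed $w$ we have $M([0,L),0)\ge M([w,L-w),w)$. By Proposition 5.1,

$$
\liminf_{L\to\infty}\frac{\mathbb EM([0,L),0)}L\ge\varphi_\beta(r,w)-Cr^{-\kappa/6}.
$$

Take $(r,w)=(r_n,2n)$ and let $n\to\infty$. By (6.5), the lower limit is at least $\theta(\beta)$.

On the other hand, (5.2) and the ergodic theorem show that $M([0,L),0)/L\le\theta(\beta)+\delta$ with high probability, for every $\delta>0$. For bounded random variables, these two facts imply convergence in probability. ∎

## 7. The second-largest component

In this section we assume (U) and (L) and fix $\beta>\beta_c$. Constants may depend on $\beta$. We write $M(B)=M(B,0)$.

**Proposition 7.1 (Dense components in blocks).** *There are $\delta,c>0$ such that, for all large $m$,*

$$
\mathbb P\big(M([0,m))<\delta m\big)\le\exp(-cm^\kappa).
$$

*Proof.* Call $a\in[0,\kappa]$ *attainable* if there are $\delta,c>0$ such that $p(m)=\mathbb P(M([0,m))<\delta m)$ tends to $0$ and satisfies $p(m)\le\exp(-cm^a)$ for all large $m$. By Corollary 6.3, $a=0$ is attainable.

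Suppose $a$ is attainable with constant $\delta$. Put $b=\lceil m^{s/2}\rceil$ and $N=\lfloor m/b\rfloor\asymp m^{\kappa/2}$. Choose $N$ disjoint intervals of length $b$ in $[0,m)$. Call such an interval $B$ *good* if $M(B)\ge\delta b$. These events are independent. Once $p(b)\le1/16$, the probability that fewer than $N/2$ intervals are good is at most

$$
2^Np(b)^{N/2}\le p(b)^{N/4}\le\exp\big(-cm^{\kappa/2+as/2}\big). \tag{7.1}
$$

Condition on the edges inside the intervals, and suppose that at least $N/2$ are good. Select a largest core component in each good interval. Call two good intervals *linked* if an edge joins their selected components. Links are conditionally independent. By (L), each is absent with probability at most

$$
\exp(-\beta A^{-1}\delta^2b^2m^{-s})\le e^{-c}.
$$

Suppose that every component of the link graph has fewer than $N/6$ intervals. By collecting components one at a time, we can then split the good intervals into two classes of size at least $N/6$ with no link between them. The probability that such a split exists is at most

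$$
2^Ne^{-cN^2/36}\le\exp(-cm^\kappa). \tag{7.2}
$$

Outside the events in (7.1) and (7.2), there is a connected stable set of size at least $\delta bN/6\ge\delta m/12$. So $\min(\kappa,\kappa/2+as/2)$ is attainable.

Since $s/2>3/4$, successive applications starting from $0$ reach exponents at least $\kappa/2$, then $7\kappa/8$, and then $\kappa$. ∎

**Lemma 7.2 (Upper bound).** *There is $C$ such that $|\mathcal K_n^{(2)}|\le C(\log n)^{1/\kappa}$ with high probability.*

*Proof.* Let $m=\lceil(C_2\log n)^{1/\kappa}\rceil$ with $C_2$ large. Partition $\Lambda_n$ into consecutive blocks with lengths in $[m,2m]$.

Reveal the edges inside the blocks. By Proposition 7.1, with high probability the core of every block has a component $Z_i$ with $|Z_i|\ge\delta m$. Condition on such an outcome, and let $Z=\bigcup_iZ_i$ be the backbone.

Two consecutive sets $Z_i,Z_{i+1}$ fail to be joined by an edge with probability at most $\exp(-cm^\kappa)\le n^{-2}$. So with high probability $Z$ is connected. It then lies in one component of the core of $G_n$, which has size at least $\delta n$.

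Let $K$ be any other component of that core. It is disjoint from $Z$ and has no edge to $Z$. We claim that $K$ is also a component of the core of $G[\Lambda_n\setminus Z]$. It is connected and stable in that graph, so it lies in such a component $K'$. The set $K'$ is connected and stable in $G_n$, which forces $K'=K$.

Now reveal $G[\Lambda_n\setminus Z]$, and consider a component $K$ of its core with $|K|\ge m$. The pairs joining a vertex of $K$ to the backbone in a different block have not been revealed. Each vertex of $K$ is within distance $4m$ of at least $\delta m$ backbone vertices in an adjacent block. The conditional probability that $K$ has no edge to $Z$ is therefore at most

$$
\exp\big(-\beta A^{-1}|K|\,\delta m\,(4m)^{-s}\big)\le\exp(-cm^\kappa)\le n^{-2}.
$$

There are at most $2n+1$ such components. By a union bound, with high probability every core component of $G_n$ other than the one containing $Z$ has fewer than $m$ vertices. ∎

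**Lemma 7.3 (Lower bound).** *There is $c>0$ such that $|\mathcal K_n^{(2)}|\ge c(\log n)^{1/\kappa}$ with high probability.*

*Proof.* Let $m=\lceil(c_2\log n)^{1/\kappa}\rceil$ with $c_2$ small. Place $\lfloor\sqrt n\rfloor$ intervals $B_i$ of length $m$ in $\Lambda_n$, with left endpoints spaced $\lfloor\sqrt n\rfloor$ apart. By (U), the probability that an edge joins two of these intervals is at most $Cm^2n^{(1-s)/2}=o(1)$.

Let $E_i$ be the event that $M(B_i)\ge\delta m$ and that no edge joins $B_i$ to $\mathbb Z\setminus\bigcup_jB_j$. These events depend on disjoint sets of pairs, so they are independent. By (U), the total rate of the pairs leaving $B_i$ is at most $Cm^\kappa$. Hence, for $c_2$ small and $n$ large,

$$
\mathbb P(E_i)\ge\tfrac12\exp(-Cm^\kappa)\ge n^{-1/4}.
$$

With high probability some $E_i$ occurs and no edge leaves $B_i$. The core of $G_n$ then has a component of size between $\delta m$ and $m$. By Corollary 6.3, it is not the largest one. ∎

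## 8. Proofs of main results

We use the following observation three times. Suppose that $|f-f_n|\le Cn^{-a}$ for all $n$, and that $|f_n(z)-f_n(z')|\le C\sqrt n\,|z-z'|$. Choosing $n=\lceil|z-z'|^{-2/(1+2a)}\rceil$ gives

$$
|f(z)-f(z')|\le C|z-z'|^{2a/(1+2a)}\qquad\text{for }|z-z'|\le1. \tag{8.1}
$$

For $a=\nu$ the exponent equals $(2s-3)/(2s-2)$.

*Proof of Theorem 2.1.* We may assume $n\ge6(k+1)$. Use the construction in Proposition 4.1, and let $S$ be the union of $\mathcal C_I^{\rm w}$ and the exposed cells.

A vertex in an exposed cell has $k$ neighbours in that cell in $G^+$. Any other vertex of $\mathcal C_I^{\rm w}$ has no $G$-neighbour outside $I$, so it has at least $k$ neighbours in $\mathcal C_I^{\rm w}$. Hence $S$ is stable in $G^+$. By (2.1) and Proposition 4.1,

$$
\mathbb P(0\in\mathcal C^{\rm w}_{\Lambda_n})\le\mathbb P(0\in\mathcal C^{\rm w}_I)\le\mathbb P(0\text{ is in the core of }G^+)\le\mathbb P(0\in\mathcal C^{\rm f}_{\Lambda_n})+Cn^{-\nu}.
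$$

This is part 1.

By (2.1), the function $f_n(\beta)=\mathbb P(0\in\mathcal C^{\rm f}_{\Lambda_n})$ is within $Cn^{-\nu}$ of $\rho(\beta)$. By (2.2) and the summability of $J$, we have $|f_n(\beta)-f_n(\beta')|\le C\sqrt n|\beta-\beta'|$. Part 2 follows from (8.1).

Finally, the events $\{0\in\mathcal C^{\rm f}_{\Lambda_n}\}$ are contained in $\{0\in\mathcal C\}$, and their probabilities tend to $\rho(\beta)$. This gives the statement about finite stable sets. ∎

*Proof of Theorem 2.2.* The quantity $\varphi_\beta(r_n,2n)$ is the expectation of a $[0,1]$-valued function of the edges in an interval of length $O(n)$. By (2.2), it is $C\sqrt n$-Lipschitz in $\beta$. Part 1 follows from (6.5) and (8.1) with $a=\xi$.

By (6.5) again, $\mathbb P(m_n\le|\mathcal K(0)|<\infty)\le Cn^{-\xi}$. Taking $n=\lfloor m^{1/\sigma}\rfloor$ gives part 2.

If $\beta\sum_xJ(x)<1$, comparison with a branching process shows that $G$ has no infinite component. So $\beta_c>0$. To see that $\beta_c<\infty$, apply Proposition 5.1 with $\beta_0=1$, and fix $r\ge k+1$ with $Cr^{-\kappa/6}<1/2$. As $\beta\to\infty$, the interval $[0,r)$ is a clique with probability tending to $1$. Thus $\varphi_\beta(r,0)\to1$, and $\theta(\beta)>0$ for large $\beta$.

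Since $\theta$ vanishes below $\beta_c$ and is continuous at $\beta_c$, we have $\theta(\beta_c)=0$. ∎

*Proof of Corollary 2.3.* Fix $\beta$. The convergence of $|\mathcal K_n^{(1)}|/|\Lambda_n|$ is Corollary 6.3.

For the whole core, (2.1) and the ergodic theorem give $|\mathcal C^{\rm f}_{\Lambda_n}|/|\Lambda_n|\le\rho+\delta$ with high probability, for every $\delta>0$. By Theorem 2.1, each $x\in\Lambda_{n-w}$ belongs to $\mathcal C^{\rm f}_{\Lambda_n}$ with probability at least $\rho-Cw^{-\nu}$. So the mean of $|\mathcal C^{\rm f}_{\Lambda_n}|/|\Lambda_n|$ tends to $\rho$, and convergence in probability follows.

Both random functions are non-decreasing in $\beta$, and both limits are continuous. Convergence on a sufficiently fine finite grid therefore implies uniform convergence. ∎

*Proof of Theorem 2.4.* Combine Lemmas 7.2 and 7.3. ∎

*Proof of Theorem 2.5.* We use cells of length $\ell=1$.

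*Part 1.* Let $\psi_n^-$ be the probability that $0$ is infected by the process on $G_n$. Let $\psi_n^+$ be the corresponding probability on $G$ when all vertices outside $\Lambda_n$ are also initially infected. By monotonicity, $\psi_n^-\le\psi\le\psi_n^+$. Moreover, $\psi_n^+$ is at most the probability that $0$ is infected when all vertices outside the random interval $I$ are initially infected.

A vertex of $I$ that is not exposed has all its neighbours in $I$. By induction on the rounds, this last event therefore implies that $0$ is infected in $G[I]$ once the exposed vertices are added to the initial set.

Extend this modified configuration to $\Lambda_n$, using new independent edges and new initial states outside $I$. This can only increase the infected set. The resulting law is the one in Lemma 4.3, with $F_j=\{j\text{ is initially infected}\}$ and $q=p$. Hence

$$
\psi_n^+\le\psi_n^-+Cn^{-\nu},
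$$

uniformly for $p$ in a compact subset of $(0,1)$. On such a set, the laws of the initial states in $\Lambda_n$ at $p$ and $p'$ are within total variation distance $C\sqrt n|p-p'|$. Now apply (8.1).

*Part 2.* Let $\mathsf m_n^\pm$ be the probability that $0$ flips when the spins outside $\Lambda_n$ are frozen at $\pm1$. By induction on the rounds, $\mathsf m_n^-\le\mathsf m\le\mathsf m_n^+$.

Freezing the spins outside $I$ at $+1$ has the same effect inside $I$ as freezing them at $-1$ and adding to $h_x$ the amount

$$
a_x(I)=2\,\mathbf 1_{\{x\in I\}}\sum_{y\notin I}J(x-y).
$$

By (4.2), this family is admissible. By monotonicity, $\mathsf m_n^+$ is at most the probability that $0$ flips when the spins outside $\Lambda_n$ are frozen at $-1$ and the fields are $h+a(I)$.

Given $I$, the shifted fields have density

$$
L_I=\exp\Big(\Gamma^{-2}\sum_x\big(a_x(I)h_x-\tfrac12a_x(I)^2\big)\Big)
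$$

with respect to the law of $h$. A Gaussian computation gives

$$
E[L_IL_{I'}]=\exp\Big(\Gamma^{-2}\sum_xa_x(I)a_x(I')\Big).
$$

As in the proof of Lemma 4.3, Lemma 4.2 now yields $\mathsf m_n^+\le\mathsf m_n^-+Cn^{-\nu}$, uniformly in $H$.

Changing $H$ to $H'$ shifts $2n+1$ independent Gaussian variables by $H'-H$. So $|\mathsf m_n^-(H)-\mathsf m_n^-(H')|\le C\sqrt n|H-H'|$. The result follows from (8.1) and the bound $0\le\mathsf m\le1$. ∎

*Proof of Theorem 1.1.* The kernel $J(x)=|x|^{-s}$ satisfies (U) and (L) with $A=1$. Apply Theorems 2.1, 2.2 and 2.4 and Corollary 2.3. ∎

## References

[1] M. Aizenman, H. Kesten and C. M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. *Comm. Math. Phys.* 111 (1987).

[2] M. Aizenman and R. Peled. A power-law upper bound on the correlations in the 2D random field Ising model. *Comm. Math. Phys.* 372 (2019).

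[3] M. Aizenman and J. Wehr. Rounding effects of quenched randomness on first-order phase transitions. *Comm. Math. Phys.* 130 (1990).

[4] N. Berger. Transience, recurrence and critical behavior for long-range percolation. *Comm. Math. Phys.* 226 (2002).

[5] M. Biskup. On the scaling of the chemical distance in long-range percolation models. *Ann. Probab.* 32 (2004).

[6] M. Cassandro, E. Orlandi and P. Picco. Phase transition in the 1d random field Ising model with long range interaction. *Comm. Math. Phys.* 288 (2009).

[7] J. Chalupa, P. L. Leath and G. R. Reich. Bootstrap percolation on a Bethe lattice. *J. Phys. C* 12 (1979).

[8] S. Chatterjee. On the decay of correlations in the random field Ising model. *Comm. Math. Phys.* 362 (2018).

[9] J. Ding, F. Huang and J. Maia. Phase transitions in low-dimensional long-range random field Ising models. Preprint (2024).

[10] J. Ding, P. Yang and Z. Zhuang. Dynamical random field Ising model at zero temperature. Preprint (2024).

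[11] J. Gao, T. Zhou and Y. Hu. Bootstrap percolation on spatial networks. *Sci. Rep.* 5 (2015).

[12] A. B. Harris and J. M. Schwarz. $1/d$ expansion for $k$-core percolation. *Phys. Rev. E* 72 (2005).

[13] T. Hutchcroft. Power-law bounds for critical long-range percolation below the upper-critical dimension. *Probab. Theory Related Fields* 181 (2021).

[14] Y. Imry and S.-K. Ma. Random-field instability of the ordered state of continuous symmetry. *Phys. Rev. Lett.* 35 (1975).

[15] Yu. I. Ingster and I. A. Suslina. *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer (2003).

[16] J. Jorritsma, J. Komjáthy and D. Mitsche. Cluster-size decay in supercritical kernel-based spatial random graphs. arXiv:2303.00724.

[17] J. Jorritsma, J. Komjáthy and D. Mitsche. Large deviations of the giant in supercritical kernel-based spatial random graphs. Preprint (2024).

[18] S. Kakutani. On equivalence of infinite product measures. *Ann. of Math.* 49 (1948).

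[19] C. F. Moukarzel and T. Sokolowski. Long-range $k$-core percolation. *J. Phys. Conf. Ser.* 246 (2010).

[20] B. Pittel, J. Spencer and N. Wormald. Sudden emergence of a giant $k$-core in a random graph. *J. Combin. Theory Ser. B* 67 (1996).

[21] T. Rizzo. Fate of the hybrid transition of bootstrap percolation in physical dimension. *Phys. Rev. Lett.* 122 (2019).

[22] J. M. Schwarz, A. J. Liu and L. Q. Chayes. The onset of jamming as the sudden emergence of an infinite $k$-core cluster. *Europhys. Lett.* 73 (2006).

[23] J. P. Sethna, K. Dahmen, S. Kartha, J. A. Krumhansl, B. W. Roberts and J. D. Shore. Hysteresis and hierarchies: dynamics of disorder-driven first-order phase transformations. *Phys. Rev. Lett.* 70 (1993).

[24] A. Sharabi, A. Bashan, S. V. Buldyrev and G. Amit. Percolation on interdependent one-dimensional long-range networks. arXiv:2610.10097.

[25] Q. Shi, M. Li and Y. Deng. Equivalent-neighbor $k$-core percolation in two dimensions. arXiv:2605.25812.

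[26] C. Toninelli, G. Biroli and D. S. Fisher. Jamming percolation and glass transitions in lattice models. *Phys. Rev. Lett.* 96 (2006).
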